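\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\N}{\mathbb N}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Acal}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\title{The Ansari problem for $\varepsilon$-hypercyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Powers, rotations and inverses of hypercyclic operators are hypercyclic. We show that all three statements fail for $\eps$-hypercyclic operators on a Hilbert space, however small $\eps$ is. More precisely, we determine all the ways in which the $\eps$-hypercyclicity threshold of $\lambda T^p$ can depend on $(\lambda,p)$ in a countable subset of $\T\times\N$. We also show that $\eps$-hypercyclicity does not imply weak hypercyclicity.
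\end{abstract}

\bigskip\noindent
{\bf Keywords:} $\eps$-hypercyclicity, Ansari's theorem, rotations, weighted shifts, linear dynamics.

\bigskip\noindent
{\bf 2020 Mathematics Subject Classification:} Primary 47A16; Secondary 47B37.

\section{Introduction}

A bounded operator $T$ on a separable infinite-dimensional complex Banach space $X$ is \emph{hypercyclic} when some orbit $\{T^nx:n\in\Nzero\}$ is dense in $X$. This property is remarkably stable. It passes to every power $T^p$ by a theorem of Ansari \cite{Ansari}, to every rotation $\lambda T$, $|\lambda|=1$, by a theorem of Le\'on-Saavedra and M\"uller \cite{LM}, and to $T^{-1}$ whenever $T$ is invertible. Moreover, the hypercyclic vectors form a residual set, which contains all the nonzero vectors of a dense subspace. Proofs of these facts can be found in \cite{BMbook}.

Given $0<\eps<1$, Badea, Grivaux and M\"uller \cite{BGM} call a vector $x$ \emph{$\eps$-hypercyclic} for $T$ if each $y\neq0$ satisfies
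\[
\|T^nx-y\|\leq\eps\|y\|
\]
for some $n\in\Nzero$, and they call $T$ $\eps$-hypercyclic if such a vector exists. They proved that an operator which is $\eps$-hypercyclic for all $\eps$ is hypercyclic, and that on $\ell_1$ a single $\eps$ does not suffice. Examples on Hilbert space and on other classical spaces are due to Bayart \cite{Bayart1} and Tapia-Garc\'ia \cite{Tapia}. Bayart \cite{Bayart2} then showed that the \emph{threshold}
\[
\inf\{\delta\in(0,1):T\text{ is }\delta\text{-hypercyclic}\}
\qquad(\inf\emptyset:=1)
\]
can be any number in $(0,1)$. F\'avaro, Pellegrino, Pinto and Ribeiro \cite{FPPR} proved that it can in addition be attained.

It is natural to ask whether the stability theorems above have analogues for $\eps$-hypercyclicity, perhaps with a loss in the parameter. The theorems on powers and rotations do survive for weak hypercyclicity, that is, for weakly dense orbits \cite{DLR}. On the other hand, Ansari's theorem fails for convex-cyclicity, a property weaker than $\eps$-hypercyclicity \cite{BBF}. We know of no answer in the literature for $\eps$-hypercyclicity itself.

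For large $\eps$, a counterexample for squares can be read off from known operators, in the spirit of \cite{BBF}. Let $V$ be a hypercyclic Hilbert space operator such that $V\oplus V$ is not cyclic \cite{BM}. Then $V\oplus(-V)$ has an orbit which is dense in the union of the diagonal and the antidiagonal. It is thus $\eps$-hypercyclic for $\eps>1/\sqrt2$, while its square is not cyclic. This gives no information for small $\eps$, where the operator is close to being hypercyclic.

We settle the problem for all $\eps$. Let $\T$ be the unit circle. The \emph{powers} of $g=(\lambda,p)\in\T\times\N$ are the pairs $g^d:=(\lambda^d,dp)$, $d\in\N$.

\begin{theoremA}
Let $G\subset\T\times\N$ be nonempty and countable, and let $\theta:G\to(0,1]$ satisfy
\begin{enumerate}
\item[\rm (a)] $\theta(g)\leq\theta(g^d)$ whenever $g$ and $g^d$ belong to $G$;
\item[\rm (b)] $\inf_G\theta>0$.
\end{enumerate}
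Then there is a bounded operator $T$ on $\ell_2(\Nzero)$ such that, for all $(\lambda,p)\in G$ and $0<\delta<1$,
\[
\lambda T^p\text{ is }\delta\text{-hypercyclic}
\quad\Longleftrightarrow\quad
\delta\geq\theta(\lambda,p).
\]
\end{theoremA}

The case $G=\{(1,1)\}$ is the main theorem of \cite{FPPR}. None of the hypotheses can be dropped. By Proposition~\ref{prop:necessary}, the thresholds of the operators $\lambda T^p$ satisfy (a) and (b) for every non-hypercyclic $T$, and the statement is false for $G=\T\times\{1\}$. The extreme case of the construction is the following.

\begin{corollaryB}
For every $0<\eps<1$ there is an $\eps$-hypercyclic operator $T$ on $\ell_2(\Nzero)$ such that, for every $0<\delta<1$:
\begin{enumerate}
\item[\rm (i)] if $\lambda$ is a root of unity, $p\in\N$ and $(\lambda,p)\neq(1,1)$, then $\lambda T^p$ is not $\delta$-hypercyclic;
\item[\rm (ii)] the set of $\delta$-hypercyclic vectors for $T$ is meagre, and it does not contain all the nonzero vectors of any two-dimensional subspace.
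\end{enumerate}
\end{corollaryB}

A second and simpler construction takes care of inverses.

\begin{theoremC}
For every $0<\eps<1$ there is an invertible $\eps$-hypercyclic operator $S$ on a separable Hilbert space such that $S^{-1}$ is not $\delta$-hypercyclic for any $\delta<1$ and $S$ is not weakly hypercyclic.
\end{theoremC}

Our starting point is the method of \cite{FPPR}, which develops that of \cite{Bayart1,Bayart2}. One places finite blocks one after another, with recursively chosen lengths. Each block delivers its target together with an orthogonal error in a new direction. The error gives a lower bound for all orbits, and keeping it strictly below the critical size makes the endpoint attainable.

An operator-weighted shift is unitarily equivalent to each of its rotations, so it cannot give Theorem~A. We therefore build the blocks in the polynomial model used by De la Rosa and Read \cite{DR} and by Bayart and Matheron \cite{BM} to construct hypercyclic operators that are not weakly mixing. The new point is that the errors make this model rigid. Every $\delta$-hypercyclic vector is a power series in $T$ applied to $e_0$, and its orbit can approach certain test vectors only at a fixed offset from the starting points of the blocks. The arithmetic of these starting points is at our disposal.

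Section~\ref{sec:prelim} contains two elementary lemmas and the necessity of the hypotheses. Section~\ref{sec:construction} is devoted to the operator of Theorem~A and its rigidity. The three results stated above are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

All spaces are complex, $\N=\{1,2,\ldots\}$ and $\Nzero=\N\cup\{0\}$. We write $H=\ell_2(\Nzero)$, with canonical basis $(e_i)_{i\in\Nzero}$, norm $\|\cdot\|$ and inner product linear in the first variable. For $0<\beta<1$ we put
\[
t(\beta):=\frac{\beta}{\sqrt{1-\beta^2}}.
\]
The first lemma is a restatement of \cite[Lemma~1]{FPPR}.

\begin{lemma}\label{lem:hilbert}
If $0<\beta<1$ and $Z\in\C$, then $|Z-1|^2+t(\beta)^2|Z|^2\geq\beta^2$, with equality for $Z=1-\beta^2$.
\end{lemma}

\begin{proof}
The left-hand side equals $\beta^2+|Z-(1-\beta^2)|^2/(1-\beta^2)$.
\end{proof}

The next lemma will govern the lengths of the blocks.

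\begin{lemma}\label{lem:arith}
Let $(\lambda,p),(\lambda',p')\in\T\times\N$, and assume that $(\lambda',p')$ is not a power of $(\lambda,p)$. Let $r\in\Nzero$ and $c\in\C$. Then infinitely many $m'\in\N$ have the following property: if $p'm'=pm+r$ with $m\in\Z$, then $\re\bigl(\lambda^m(\lambda')^{-m'}c\bigr)\leq0$.
\end{lemma}

\begin{proof}
If $p\nmid p'$, then $p'm'\not\equiv r\pmod p$ for at least one of any two consecutive values of $m'$, and the property is then vacuous. Let $p'=dp$. We may assume that $p\mid r$. The number under consideration is then $\omega^{m'}c'$, where $\omega=\lambda^d/\lambda'\neq1$ and $c'=\lambda^{-r/p}c$.

Suppose that $\re(\omega^{m'}c')>0$ for all $m'\geq m'_0$. The partial sums of these positive numbers are bounded, so the numbers tend to $0$. This is impossible, because $\omega^{m'}$ returns arbitrarily close to $\omega^{m'_0}$ for arbitrarily large $m'$.
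\end{proof}

We now explain the hypotheses of Theorem~A. Part (ii) below adapts an argument of \cite{BGM}.

\begin{proposition}\label{prop:necessary}
Let $T$ be a bounded operator on $H$, and let $\theta_T(\lambda,p)$ be the threshold of $\lambda T^p$.
\begin{enumerate}
\item[\rm (i)] $\theta_T(g)\leq\theta_T(g^d)$ for all $g\in\T\times\N$ and $d\in\N$.
\item[\rm (ii)] If $\inf\theta_T=0$, then $T$ is hypercyclic, and hence $\theta_T\equiv0$.
\item[\rm (iii)] If $T$ is $\eps$-hypercyclic with $\eps<1/4$, then $\theta_T(\lambda,1)\leq4\eps$ for a residual set of $\lambda\in\T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) holds because an orbit of a power of an operator is contained in an orbit of the operator.

Next, let $x$ be $\eps$-hypercyclic for an operator $V$ on $H$, with $\eps<1/4$. We claim that, for each $y\neq0$,
\begin{equation}\label{eq:returns}
\|V^nx-y\|\leq4\eps\|y\|\quad\text{for infinitely many }n.
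\end{equation}
Given $N$, take a unit vector $e$ orthogonal to $y,x,Vx,\ldots,V^Nx$, and put $y'=y+2\eps\|y\|e$. Then $\|y'\|<2\|y\|$, so $\|V^nx-y'\|\geq2\eps\|y\|>\eps\|y'\|$ for $n\leq N$. Hence $\|V^nx-y'\|\leq\eps\|y'\|$ for some $n>N$, and \eqref{eq:returns} follows.

Assume that $\inf\theta_T=0$, and let $U,U'$ be nonempty open sets. By \eqref{eq:returns}, some orbit of some $\lambda T^p$ visits $U$ and later $U'$. Thus $\mu T^n(U)\cap U'\neq\emptyset$ for some $\mu\in\T$ and $n\in\N$. By Baire's theorem, there is $x$ for which $\{\mu T^nx:\mu\in\T,\ n\in\Nzero\}$ is dense. Every vector with this property is hypercyclic for $T$ \cite{LM}. The theorems on powers and rotations then give $\theta_T\equiv0$.

For (iii), let $x$ be $\eps$-hypercyclic for $T$, and fix $y\neq0$ and $\eta>0$. Consider the set of $\lambda\in\T$ such that $|\lambda^n-1|<\eta$ for some $n$ with $\|T^nx-y\|\leq4\eps\|y\|$. It is open, and it is dense by \eqref{eq:returns}. Intersect these sets over rational $\eta$ and over a countable dense set of vectors $y$. For $\lambda$ in the intersection, $\inf_n\|(\lambda T)^nx-y\|\leq4\eps\|y\|$ on this dense set, and hence for every $y$.
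\end{proof}

\section{Construction of the operator}\label{sec:construction}

Let $G$ and $\theta$ be as in Theorem~A. If $\theta\equiv1$, the zero operator has the required property, so we assume that $\theta\not\equiv1$. We proceed in four steps. We list the targets to be reached and the tests to be failed, and then we define the blocks and the operator. After estimating the iterates, we describe the orbits that come close to a test vector.

\subsection{Choice of parameters}

Fix $0<\beta_0<\inf_G\theta$ and put $t_0:=t(\beta_0)$. We partition $(0,\infty)$ into the intervals
\[
\Delta_1:=(0,16),\qquad \Delta_i:=\bigl[2^{i^2},2^{(i+1)^2}\bigr)\quad(i\geq2).
\]

A \emph{test} is a quadruple $(g,r,j,\beta)$, where $g\in G$, $r\in\Nzero$, $j\in\N$, and $\beta$ is a rational number in $(0,\theta(g))$. We assign one test to each $\Delta_i$, in such a way that every test is assigned to infinitely many intervals. The \emph{test of} a nonzero vector $\xi$ is the one assigned to the interval containing $\|\xi\|$.

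A \emph{target} is a triple $(g',\xi,\beta')$ with the following properties. First, $g'\in G$ and $\theta(g')<1$. Second, $\xi\in H$ is nonzero and finitely supported, with Gaussian rational coordinates. Third, $\beta'$ is a rational number in $(\beta_0,\theta(g'))$ and, if $(g,r,j,\beta)$ is the test of $\xi$, then
\begin{equation}\label{eq:admissible}
g'\text{ is a power of }g\quad\Longrightarrow\quad\beta'>\beta.
\end{equation}
When $g'$ is a power of $g$, hypothesis (a) gives $\beta<\theta(g)\leq\theta(g')$. Therefore \eqref{eq:admissible} holds whenever $\beta'$ is close enough to $\theta(g')$.

We arrange the targets in a sequence $(g_k,\xi_k,\beta_k)_{k\geq1}$, in which each of them occurs infinitely often and $\xi_k\in\spn\{e_0,\ldots,e_{k-1}\}$. This is possible because a target with $\xi=e_0$ may be inserted as often as needed. We write
\[
g_k=(\lambda_k,p_k),\qquad t_k:=t(\beta_k)\geq t_0,\qquad\rho_k:=t_k\|\xi_k\|.
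\]

\subsection{Finite blocks}

For a power series $w=\sum_iw_iz^i$, set
\[
[w]_1:=\sum_i2^i|w_i|,\qquad [w]_2:=\Bigl(\sum_i4^i|w_i|^2\Bigr)^{1/2}.
\]
Then $[w]_2\leq[w]_1$, $[z^nw]_2=2^n[w]_2$ and $[aw]_2\leq[a]_2[w]_1$. Subscripts on the letters $a,b,c,q,w$ denote Taylor coefficients.

We are going to identify each $e_i$ with a polynomial of degree exactly $i$. The space $\C[z]$ then becomes the dense subspace of finitely supported vectors of $H$.

Put $n_0:=0$, $y_0:=0$, $\rho_0:=1$ and $h_0=e_0:=1$. Let $k\geq1$, and suppose that $n_s,y_s,h_s$ have been defined for $s<k$, as well as the polynomials $e_0,\ldots,e_{n_{k-1}}$. Since $k-1\leq n_{k-1}$, the vector $\xi_k$ is already a polynomial, of degree at most $n_{k-1}$. We choose $m_k\in\N$ so that $n_k:=p_km_k$ satisfies
\begin{equation}\label{eq:growth}
n_k\geq\max\Bigl\{100,\ 4^{n_{k-1}+1},\ \rho_k,\ \rho_k^{-1},\ [\xi_k]_1,\ \sum_{s<k}[h_s]_1\Bigr\}
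\end{equation}
and the following condition.

\medskip\noindent
{\bf (P)} \emph{Let $((\lambda,p),r,j,\beta)$ be the test of $\xi_k$. If $j<k$, $\beta_k\leq\beta$ and $n_k=pm+r$ with $m\in\Z$, then $\re\bigl(\lambda^m\lambda_k^{-m_k}\langle\xi_k,e_{n_j}\rangle\bigr)\leq0$.}

\medskip\noindent
Such a choice is possible. Indeed, \eqref{eq:growth} holds for all large $m_k$. If $\beta_k\leq\beta$, then $g_k$ is not a power of $(\lambda,p)$ by \eqref{eq:admissible}, and Lemma~\ref{lem:arith} applies. We complete the step by setting
\[
y_k:=\lambda_k^{-m_k}\xi_k,\qquad h_k=e_{n_k}:=\frac{z^{n_k}-y_k}{\rho_k},
\]
and $e_{n_{k-1}+l}:=2^{-l}z^lh_{k-1}$ for $0<l<n_k-n_{k-1}$.

Let $L_k:=n_{k+1}-n_k$, so that $L_k\geq n_k$ and $L_k\geq n_{k+1}/2$. The \emph{$k$-th block} is
\[
\spn\{e_i:n_k\leq i<n_{k+1}\}=\{ah_k:\deg a<L_k\}.
\]
On this block $\|ah_k\|=[a]_2$. For every polynomial $a$ and every $k\geq0$,
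\begin{equation}\label{eq:basic}
z^{n_k}a=ay_k+\rho_kah_k.
\end{equation}
Note also that $\rho_k=t_k\|y_k\|$ and $[y_k]_1\leq n_k$ for $k\geq1$, and that $[h_k]_1\leq n_{k+1}$.

We denote by $Q_N$ the orthogonal projection onto the polynomials of degree less than $N$. We also put
\[
P_k:=Q_{n_k},\qquad\varphi_j(u):=\langle u,e_{n_j}\rangle\quad(j\geq1).
\]

\begin{lemma}\label{lem:norms}
Let $w\in\C[z]$ and $k\geq1$. Then:
\begin{enumerate}
\item[\rm (i)] $\|w\|\leq2[w]_2$;
\item[\rm (ii)] $\|w\|\leq7n_k2^{-n_k}[w]_2$ if $z^{n_k}$ divides $w$;
\item[\rm (iii)] $[w]_2\leq n_k\|w\|$ if $\deg w<n_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) and (ii) by induction on $\deg w$. Write $w=\sum_sz^{n_s}a^{(s)}$ with $\deg a^{(s)}<L_s$. The term $s=0$ has norm $[a^{(0)}]_2\leq[w]_2$. If $s\geq1$ and $a^{(s)}\neq0$, then $a^{(s)}y_s$ has smaller degree than $w$. By \eqref{eq:basic} and the induction hypothesis,
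\[
\|z^{n_s}a^{(s)}\|\leq\bigl(2[y_s]_1+\rho_s\bigr)[a^{(s)}]_2\leq3n_s2^{-n_s}[w]_2.
\]
Since $\sum_{n\geq N}3n2^{-n}\leq7N2^{-N}\leq1$ for $N\geq100$, both estimates follow.

For (iii), write $w=\sum_{s<k}b^{(s)}h_s$ with $\deg b^{(s)}<L_s$. Then $[b^{(s)}]_2\leq\|w\|$, so $[w]_2\leq\|w\|\sum_{s<k}[h_s]_1\leq n_k\|w\|$.
\end{proof}

Let $\Acal$ be the Hilbert space of power series $q$ with $[q]_2<\infty$.

\begin{lemma}\label{lem:operators}
Multiplication by $z$ extends to a bounded operator $T$ on $H$. The identity of $\C[z]$ extends to a compact injective operator $J:\Acal\to H$.
\end{lemma}

\begin{proof}
We have $ze_i=2e_{i+1}$ unless $i=n_{k+1}-1$ for some $k\geq0$. In that case, for $k\geq1$,
\[
ze_i=2^{1-L_k}\rho_k^{-1}\bigl(z^{n_{k+1}}-z^{L_k}y_k\bigr).
\]
Lemma~\ref{lem:norms}(ii) gives $\|ze_i\|\leq14n_k\bigl(n_{k+1}2^{-L_k}+n_k^22^{-n_k}\bigr)$. These bounds are summable in $k$. Thus $T$ is the sum of a weighted shift of norm $2$ and a nuclear operator.

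The operator $J$ is bounded by Lemma~\ref{lem:norms}(i) and compact by Lemma~\ref{lem:norms}(ii). Suppose that $Jq=0$, and let $q'$ be the sum of the terms of $q$ of degree less than $n_k$. Then
\[
[q']_2\leq n_k\|q'\|=n_k\|J(q-q')\|\leq7n_k^22^{-n_k}[q]_2.
\]
Letting $k\to\infty$, we get $q=0$.
\end{proof}

\subsection{Auxiliary estimates}

We first show that a fixed coordinate of $z^m$ grows much more slowly than $2^m$.

\begin{lemma}\label{lem:slow}
For $N,j\geq1$ and $m\geq0$,
\[
\|Q_Nz^m\|\leq2(4/3)^N(3/2)^m
\qquad\text{and}\qquad
|\varphi_j(z^m)|\leq\rho_j(3/2)^{m-n_j}\leq(3/2)^m.
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be $Q_N$ or $\varphi_j$, and let $n_k\leq m<n_{k+1}$. Assume that $\Lambda e_m=0$ and that $\|\Lambda z^i\|\leq C(3/2)^i$ for all $i<m$. By \eqref{eq:basic}, $\Lambda z^m=\Lambda(z^{m-n_k}y_k)$. Hence
\[
\|\Lambda z^m\|\leq C(3/2)^{m-n_k}[y_k]_1\leq C(3/2)^m.
\]
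It therefore suffices to check the first estimate for $m<N$ and the second for $m\leq n_j$. The first follows from $\|z^m\|\leq2^{m+1}$. For the second, $\varphi_j(z^m)=0$ if $m<n_j$, and $\varphi_j(z^{n_j})=\rho_j\leq n_j\leq(3/2)^{n_j}$.
\end{proof}

The following lemma reduces the study of an arbitrary orbit to the study of polynomials.

\begin{lemma}\label{lem:window}
There is a sequence $\sigma_k\to0$ such that, for $k\geq1$, $0\leq n<n_{k+1}/4$ and $u\in H$,
\[
\|Q_{n_k+n}T^nu-z^nP_ku\|\leq\sigma_k\|u\|.
\]
\end{lemma}

\begin{proof}
Put $N=n_k+n$. Since $\deg(z^nP_ku)<N$, it is enough to bound $\sum_{i\geq n_k}\|Q_NT^ne_i\|$. Let $e_i=2^{-l}z^lh_s$, where $s\geq k$ and $0\leq l<L_s$. If $l+n<L_s$, then $T^ne_i=2^ne_{i+n}$, which is annihilated by $Q_N$. Otherwise, Lemma~\ref{lem:slow} gives
\[
\|Q_NT^ne_i\|\leq2n_{s+1}(4/3)^N(3/2)^n(3/4)^l.
\]
We sum over $l\geq L_s-n$. Since $N+n-L_s\leq2n_s-n_{s+1}/2$ and $(4/3)^{2n_s}\leq n_{s+1}$, the $s$-th block contributes at most
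\[
8n_{s+1}(4/3)^{N+n-L_s}(3/2)^n\leq8n_{s+1}^2(27/32)^{n_{s+1}/4}.
\]
We may thus take $\sigma_k=\sum_{s>k}8n_s^2(27/32)^{n_s/4}$.
\end{proof}

For large $j$, the functional $\varphi_j$ essentially sees only the constant term of a multiplier.

\begin{lemma}\label{lem:constant}
There is a sequence $\eta_j\to0$ such that, for all $a,y\in\C[z]$,
\[
|\varphi_j(ay)-a_0\varphi_j(y)|\leq\eta_j[a]_2\|y\|.
\]
\end{lemma}

\begin{proof}
Write $y=\sum_sb^{(s)}h_s$ with $\deg b^{(s)}<L_s$, and put $c^{(s)}=(a-a_0)b^{(s)}$. Then $c^{(s)}_0=0$, and the Cauchy--Schwarz inequality gives $|c^{(s)}_i|\leq2^{-i}[a]_2\|y\|$.

If $s\geq j$ and $1\leq i<L_s$, then $z^ih_s$ is a multiple of $e_{n_s+i}$, so $\varphi_j(z^ih_s)=0$. In all cases, $|\varphi_j(z^ih_s)|\leq\rho_j(3/2)^{i-n_j}[h_s]_1$ by Lemma~\ref{lem:slow}. Summing over $i$ and $s$, we obtain
\[
|\varphi_j((a-a_0)y)|\leq4\rho_j(2/3)^{n_j}\Bigl(\sum_{s<j}[h_s]_1+\sum_{s\geq j}(3/4)^{L_s}[h_s]_1\Bigr)[a]_2\|y\|.
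\]
The constant $C=\sum_s(3/4)^{L_s}n_{s+1}$ is finite, and we take $\eta_j=4n_j(2/3)^{n_j}(n_j+C)$.
\end{proof}

The last estimate says that the error created by a block cannot be cancelled.

\begin{lemma}\label{lem:error}
Let $k\geq1$ and $w=b+z^{n_k}a$, where $\deg b<n_k$ and $\deg a<L_k$. Put $\kappa_k:=7n_k^32^{-n_k}\leq1/2$. Then:
\begin{enumerate}
\item[\rm (i)] $\|(I-P_k)w\|\geq(1-\kappa_k)\rho_k[a]_2$;
\item[\rm (ii)] $[b]_2\leq15n_k^3\|w\|$;
\item[\rm (iii)] $\varphi_j(w)=\varphi_j(b)+\varphi_j(ay_k)$ for $1\leq j<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the sum of the terms of $ay_k$ of degree at least $n_k$. By \eqref{eq:basic},
\[
(I-P_k)w=\rho_kah_k+(I-P_k)c.
\]
By Lemma~\ref{lem:norms}(ii), $\|c\|\leq7n_k^22^{-n_k}[a]_2\leq\kappa_k\rho_k[a]_2$. This proves (i).

In particular $[a]_2\leq2n_k\|w\|$, and so $\|b\|\leq\|w\|+7n_k[a]_2\leq15n_k^2\|w\|$. Now (ii) follows from Lemma~\ref{lem:norms}(iii). Finally, (iii) holds because $ah_k$ lies in the $k$-th block.
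\end{proof}

\subsection{Rigidity of the orbits}

The \emph{order} of a nonzero $q\in\Acal$ is the least $r$ with $q_r\neq0$. We first consider limits of polynomials whose lowest term is comparable to the whole polynomial.

\begin{lemma}\label{lem:leading}
Let $\tau>0$, and let $w^{(\nu)}=z^{r_\nu}a^{(\nu)}$, where $r_\nu\in\Nzero$ and the polynomials $a^{(\nu)}$ satisfy
\[
|a^{(\nu)}_0|\geq\tau[a^{(\nu)}]_2>0.
\]
Suppose that $w^{(\nu)}\to u$ in $H$, and that $\varphi_j(T^nu)\neq0$ for some $j$ and $n$. Then $u=Jq$ for a unique nonzero $q\in\Acal$. If $r$ is the order of $q$, then $r_\nu=r$ for large $\nu$, $a^{(\nu)}_0\to q_r$, and $2^r|q_r|\geq\tau[q]_2$.
\end{lemma}

\begin{proof}
We begin by showing that $(r_\nu)$ is bounded. Otherwise we may assume that $r_\nu\to\infty$. After multiplying by $z^n$, we may also assume that $\varphi_j(u)\neq0$.

Let $s=s(\nu)$ be defined by $n_s\leq r_\nu<n_{s+1}$. Write $w^{(\nu)}=w'+w''$, where $w'$ collects the terms of degree less than $n_{s+1}$. Since $w'$ contains the lowest term, $[w']_2\geq\tau[w^{(\nu)}]_2$. Lemma~\ref{lem:norms} then yields
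\[
\|w''\|\leq7n_{s+1}2^{-n_{s+1}}[w^{(\nu)}]_2\leq7\tau^{-1}n_{s+1}^22^{-n_{s+1}}\|w'\|.
\]
Hence $w'\to u$, and consequently $(I-P_s)w'\to0$. Now $w'=z^{n_s}a'$ with $\deg a'<L_s$. For $s>j$, Lemmas~\ref{lem:constant} and~\ref{lem:error} and the inequality $\rho_s\geq t_0\|y_s\|$ give
\[
|\varphi_j(w')|=|\varphi_j(a'y_s)|\leq(1+\eta_j)[a']_2\|y_s\|\leq\frac{2(1+\eta_j)}{t_0}\|(I-P_s)w'\|.
\]
Thus $\varphi_j(u)=0$, a contradiction.

Every subsequence therefore has a further subsequence along which $r_\nu$ is a constant $r$ and $a^{(\nu)}/[a^{(\nu)}]_2$ converges weakly in $\Acal$ to some $a^*$. We have $|a^*_0|\geq\tau$ and $[a^*]_2\leq1$. Since $J$ is compact and injective,
\[
w^{(\nu)}/[a^{(\nu)}]_2\longrightarrow J(z^ra^*)\neq0\quad\text{in }H.
\]
As $w^{(\nu)}\to u\neq0$, the numbers $[a^{(\nu)}]_2$ tend to some $\ell\in(0,\infty)$, and $u=Jq$ with $q=\ell z^ra^*$. This series has order $r$ and satisfies $2^r|q_r|\geq\tau[q]_2$, and $a^{(\nu)}_0\to q_r$ along the subsequence. By injectivity, $q$ does not depend on the subsequence, which completes the proof.
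\end{proof}

We can now prove the main lemma of the paper.

\begin{lemma}\label{lem:rigid}
Let $0<\delta<\beta<1$, and let $j\in\N$ satisfy $\eta_j<t_0(\beta-\delta)$. Let $u\in H$, and suppose that
\[
\|\omega_\nu T^{N_\nu}u-R_\nu e_{n_j}\|\leq\delta R_\nu,
\]
where $\omega_\nu\in\T$, $N_\nu\in\Nzero$ and $0<R_\nu\to\infty$. Then $u=Jq$ for a nonzero $q\in\Acal$, whose order $r$ satisfies
\begin{equation}\label{eq:leading}
2^r|q_r|\geq(1-\beta)t_0[q]_2.
\end{equation}
Moreover, there are indices $k_\nu\to\infty$ and a constant $C\geq1$ such that, for all large $\nu$:
\begin{enumerate}
\item[\rm (i)] $n_{k_\nu}=N_\nu+r$;
\item[\rm (ii)] $\beta_{k_\nu}\leq\beta$;
\item[\rm (iii)] $R_\nu/C\leq\|y_{k_\nu}\|\leq CR_\nu$;
\item[\rm (iv)] $\re\bigl(\omega_\nu q_r\varphi_j(y_{k_\nu})\bigr)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\|T^{N_\nu}u\|\geq(1-\delta)R_\nu$, we have $N_\nu\to\infty$. We omit the index $\nu$, which is always taken large. Define $k$ by $n_k/4\leq N<n_{k+1}/4$. Then $k\to\infty$, and in particular $k>j$.

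Put $w=z^NP_ku$. By Lemma~\ref{lem:window},
\begin{equation}\label{eq:w-close}
\|\omega w-Re_{n_j}\|\leq(\delta+o(1))R,
\end{equation}
and so $\|w\|\leq2R$. Write $w=b+z^{n_k}a$, where $\deg b<n_k$ and $\deg a<N\leq L_k$. By Lemma~\ref{lem:error}(ii),
\begin{equation}\label{eq:b}
[b]_2\leq30n_k^3R.
\end{equation}
The polynomial $b$ is divisible by $z^N$, so Lemma~\ref{lem:slow} gives
\[
|\varphi_j(b)|\leq4(3/4)^{n_k/4}[b]_2=o(R).
\]

Set
\[
A:=\frac{[a]_2\|y_k\|}{R},\qquad Z:=\frac{\omega a_0\varphi_j(y_k)}{R},
\]
and note that $|Z|\leq A$. The vector $e_{n_j}$ lies in the range of $P_k$. Therefore \eqref{eq:w-close} and Lemma~\ref{lem:error}(i) imply
\[
\Bigl|\frac{\omega\varphi_j(w)}{R}-1\Bigr|^2+(1-\kappa_k)^2t_k^2A^2\leq(\delta+o(1))^2.
\]
In particular $t_kA\leq1$, whence $A\leq1/t_0$. By Lemmas~\ref{lem:constant} and~\ref{lem:error}(iii),
\[
\Bigl|\frac{\omega\varphi_j(w)}{R}-Z\Bigr|\leq\frac{\eta_j}{t_0}+o(1).
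\]
Since $\delta+\eta_j/t_0<\beta$, the triangle inequality in $\C^2$ now gives
\begin{equation}\label{eq:ZA}
|Z-1|^2+t_k^2A^2\leq\beta^2.
\end{equation}
As $A\geq|Z|$, assertion (ii) follows from Lemma~\ref{lem:hilbert}.

From \eqref{eq:ZA} we also get $\re Z\geq1-\beta$. Hence
\begin{equation}\label{eq:sizes}
(1-\beta)R\leq|a_0|\,\|y_k\|\leq[a]_2\|y_k\|\leq R/t_0,
\end{equation}
and so $|a_0|\geq(1-\beta)t_0[a]_2>0$. The number $a_0$ is the coefficient of $z^{n_k}$ in $z^NP_ku$. Therefore $r_\nu:=n_k-N$ is nonnegative, and
\[
P_ku=z^{-N}b+z^{r_\nu}a.
\]

We claim that the polynomial $z^{-N}b$ tends to $0$ in $H$. By Lemma~\ref{lem:norms}, we have $|a_0|\leq[P_ku]_2\leq n_k\|u\|$ and $\|y_k\|\leq2n_k$. Thus \eqref{eq:sizes} gives $R=O(n_k^2)$, and \eqref{eq:b} gives
\[
\|z^{-N}b\|\leq2^{1-N}[b]_2=O\bigl(n_k^52^{-n_k/4}\bigr).
\]
This proves the claim, so $z^{r_\nu}a\to u$. Furthermore, $|\varphi_j(T^Nu)|\geq(1-\delta)R>0$.

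We may therefore apply Lemma~\ref{lem:leading} with $\tau=(1-\beta)t_0$. It yields $q$, the estimate \eqref{eq:leading}, assertion (i), and the convergence $a_0\to q_r\neq0$. Assertion (iii) then follows from \eqref{eq:sizes}. Finally, (iii) shows that $\omega q_r\varphi_j(y_k)/R=Z+o(1)$, and (iv) follows from $\re Z\geq1-\beta$.
\end{proof}

\section{Main results}\label{sec:main}

It remains to compare Lemma~\ref{lem:rigid} with condition (P), and to check that the targets suffice at the endpoint.

\begin{proof}[Proof of Theorem~A]
Let $T$ be the operator of Lemma~\ref{lem:operators}, and fix $g=(\lambda,p)\in G$.

Suppose first that $u$ is $\delta$-hypercyclic for $\lambda T^p$, where $\delta<\theta(g)$. Choose a rational $\beta\in(\delta,\theta(g))$, and $j$ with $\eta_j<t_0(\beta-\delta)$. Applying Lemma~\ref{lem:rigid} to any sequence $R_\nu\to\infty$, we find that $u=Jq$ with $q\neq0$. Let $r$ be the order of $q$. Nonzero multiples of $u$ are also $\delta$-hypercyclic, so we may assume that $q_r=1$.

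Let $i_1<i_2<\cdots$ be the indices of the intervals to which the test $(g,r,j,\beta)$ is assigned, and put $R_\nu=2^{i_\nu^2+i_\nu}$. There are $l_\nu\in\Nzero$ such that
\[
\|\lambda^{l_\nu}T^{pl_\nu}u-R_\nu e_{n_j}\|\leq\delta R_\nu.
\]
We apply Lemma~\ref{lem:rigid} again. Since $J$ is injective, it produces the same $q$. Take $\nu$ large and write $k=k_\nu$. By (iii), the number $\|\xi_k\|=\|y_k\|$ lies in $\Delta_{i_\nu}$, so the test of $\xi_k$ is $(g,r,j,\beta)$. Moreover,
\[
j<k,\qquad\beta_k\leq\beta,\qquad n_k=pl_\nu+r,\qquad
\re\bigl(\lambda^{l_\nu}\lambda_k^{-m_k}\langle\xi_k,e_{n_j}\rangle\bigr)>0.
\]
This contradicts (P). Hence $\lambda T^p$ is not $\delta$-hypercyclic for any $\delta<\theta(g)$.

Assume now that $\eps:=\theta(g)<1$. We show that $e_0$ is $\eps$-hypercyclic for $\lambda T^p$. Let $y\neq0$, and let $\Delta_i$ be the interval containing $(1-\eps^2)\|y\|$. Take a rational $\beta'\in(\beta_0,\eps)$ close to $\eps$. We may assume that $(1-\beta'^2)\|y\|$ is interior to $\Delta_i$, and that \eqref{eq:admissible} holds for the pair $g$, the number $\beta'$ and the test assigned to $\Delta_i$.

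By the equality case of Lemma~\ref{lem:hilbert}, the vector $\xi=(1-\beta'^2)y$ satisfies
\begin{equation}\label{eq:margin}
\|\xi-y\|^2+t(\beta')^2\|\xi\|^2<\eps^2\|y\|^2.
\end{equation}
Replace $\xi$ by a nearby finitely supported vector with Gaussian rational coordinates, preserving \eqref{eq:margin} and the condition $\|\xi\|\in\Delta_i$. Then $(g,\xi,\beta')$ is a target, so it equals $(g_k,\xi_k,\beta_k)$ for infinitely many $k$. For these $k$, \eqref{eq:basic} gives
\[
(\lambda T^p)^{m_k}e_0=\lambda^{m_k}z^{n_k}=\xi+\lambda^{m_k}t(\beta')\|\xi\|e_{n_k}.
\]
Since $e_{n_k}\to0$ weakly, $\|(\lambda T^p)^{m_k}e_0-y\|^2$ tends to the left-hand side of \eqref{eq:margin} along these indices. Thus $\lambda T^p$ is $\eps$-hypercyclic, and hence $\delta$-hypercyclic for all $\delta\in[\eps,1)$.
\end{proof}

\begin{proof}[Proof of Corollary~B]
Let $G$ consist of all pairs $(\lambda,p)$ with $\lambda$ a root of unity. Set $\theta(1,1)=\eps$, and $\theta=1$ elsewhere. The pair $(1,1)$ is not a power of any other pair, so Theorem~A applies and gives (i).

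Fix $\delta<\beta<1$. By Lemma~\ref{lem:rigid}, every $\delta$-hypercyclic vector for $T$ has the form $Jq$, where $q$ satisfies \eqref{eq:leading}. Since $J$ is compact, its range is meagre.

Suppose that all the nonzero vectors of a two-dimensional subspace $E$ are $\delta$-hypercyclic. Then $J^{-1}(E)$ is two-dimensional, so it contains series $q$ and $q'$ of orders $r<r'$. For $s>0$, the series $q'+sq$ has order $r$ and lowest coefficient $sq_r$. For small $s$ this violates \eqref{eq:leading}, and (ii) follows.
\end{proof}

For Theorem~C we return to operator-weighted shifts, with sheared blocks as in \cite{Bayart1,Bayart2,FPPR}. It is convenient to put the weights into the norm. The device of leaving one summand unweighted in each block is modelled on Feldman's direct sums of shifts \cite{Feldman}. The notation of the following proof is independent of Section~\ref{sec:construction}.

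\begin{proof}[Proof of Theorem~C]
Choose $t>0$ and $d\in\N$ with $t^2+1/d<\eps^2$. Let $K=K^1\oplus\cdots\oplus K^d$, where $K^s$ is a Hilbert space with orthonormal basis $(e^s_i)_{i\in\Nzero}$. For $k\geq1$, put
\[
F_k=\spn\{e^s_i:i<k,\ 1\leq s\leq d\},
\]
and let $U_k:F_k\to F_k^\perp$ be the isometry given by $U_ke^s_i=e^s_{i+k}$.

We shall choose indices $s_k\in\{1,\ldots,d\}$ and lengths $l_k\geq k$. Given these, set $m_1=0$, $N_k=m_k+l_k$ and $m_{k+1}=m_k+2l_k$. Let $\Pi_k$ be the orthogonal projection of $K$ onto
\[
W_k=K^{s_k}+\{U_kv-tv:v\in F_k\}.
\]
Define Hilbert norms on $K$ by $\|v\|_m=2^m\|v\|$ for $m\leq0$, and by
\[
\|v\|_m^2=\|\Pi_kv\|^2+4^{-\min\{m-m_k,\,m_{k+1}-m\}}\|v-\Pi_kv\|^2
\qquad(m_k\leq m\leq m_{k+1}).
\]
At the ends of the blocks these formulas all give $\|v\|$. Let $X$ be the Hilbert space of sequences $u=(u_m)_{m\in\Z}$ in $K$ with $\|u\|^2=\sum_m\|u_m\|_m^2<\infty$, and let $(Su)_m=u_{m+1}$. Consecutive norms differ by a factor of at most $2$, so $\|S\|\leq2$ and $\|S^{-1}\|\leq2$. Each $\Pi_k$ preserves the summands $K^s$. Hence $X$ is the orthogonal sum of the subspaces $X^s$ of $K^s$-valued sequences.

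Let $\mathcal D$ be the set of finitely supported sequences whose entries lie in $\bigcup_kF_k$ and have Gaussian rational coordinates. It is dense in $X$. List its elements as $(y^{(k)})_{k\geq1}$, each infinitely often, so that $y^{(k)}$ is $F_k$-valued and supported in $\{|m|<k\}$.

We now make the choices recursively. At step $k$, the norms $\|\cdot\|_m$ are known for $m\leq m_k$, and $m_k\geq k-1$. Choose $s_k$ so that the $X^{s_k}$-component of $y^{(k)}$ has norm at most $\|y^{(k)}\|/\sqrt d$, and let $v^{(k)}$ be obtained from $y^{(k)}$ by deleting that component. Put
\[
w^{(k)}=v^{(k)}+tU_kv^{(k)},\qquad x^{(k)}=S^{-N_k}w^{(k)},
\]
where $U_k$ acts entrywise. The entries of $w^{(k)}$ are orthogonal to $W_k$, so
\[
\|x^{(k)}\|\leq2^{k-l_k}\Bigl(\sum_m\|w^{(k)}_m\|^2\Bigr)^{1/2}.
\]
Also, $S^n$ tends to $0$ on finitely supported sequences, at a rate that does not depend on the blocks. We can thus take $l_k$ so large that, with $N_0=0$,
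\[
\|x^{(k)}\|\leq2^{-k-N_{k-1}}
\qquad\text{and}\qquad
\|S^{N_k}x^{(j)}\|\leq2^{-k}\quad(j<k).
\]
The vector $x=\sum_kx^{(k)}$ then satisfies $\|S^{N_k}x-w^{(k)}\|\leq(k+1)2^{-k}$.

Fix $y\in\mathcal D$, and consider large $k$ with $y^{(k)}=y$. We claim that $\|U_kv^{(k)}\|\leq\|v^{(k)}\|$. It suffices to compare one entry in one summand $K^s$. There is equality at positions $m\leq0$, and at positions in the $j$-th block when $s=s_j$. If $s\neq s_j$ and $k\geq2j$, the entry of $U_kv^{(k)}$ is orthogonal to $W_j$, so it carries the smallest possible weight. Only finitely many $j$ are involved, and the claim follows.

The vectors $y-v^{(k)}$ and $U_kv^{(k)}$ are orthogonal, so
\[
\|w^{(k)}-y\|^2\leq(1/d+t^2)\|y\|^2.
\]
Therefore $\inf_n\|S^nx-y\|\leq\sqrt{1/d+t^2}\,\|y\|$ for all $y\in\mathcal D$, and by continuity for all $y\in X$. Hence $x$ is $\eps$-hypercyclic for $S$.

We turn to $S^{-1}$. Let $u\neq0$, and choose $m$ with $v:=u_m\neq0$. If $m+n$ lies in the $k$-th block, then $\|S^{-n}u\|\geq\|v\|_{m+n}\geq\|\Pi_kv\|$. Let $v_k$ be the projection of $v$ onto $F_k$. For large $k$,
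\[
\|\Pi_kv\|\geq\frac{|\langle v,U_kv_k-tv_k\rangle|}{\sqrt{1+t^2}\,\|v_k\|},
\]
and the right-hand side tends to $t\|v\|/\sqrt{1+t^2}>0$. Thus $\inf_{n\geq0}\|S^{-n}u\|>0$. The orbit of a $\delta$-hypercyclic vector contains arbitrarily small vectors, so $S^{-1}$ is not $\delta$-hypercyclic for any $\delta<1$.

Finally, let $u\in X$ and $n\geq0$, with $n$ in the $k$-th block. Then
\[
|\langle(S^nu)_0,e^{s_k}_0\rangle|\leq\|\Pi_ku_n\|\leq\|u\|.
\]
The orbit of $u$ therefore misses the nonempty weakly open set
\[
\{y\in X:|\langle y_0,e^s_0\rangle|>\|u\|\text{ for }1\leq s\leq d\},
\]
and $S$ is not weakly hypercyclic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ansari}
S. I. Ansari, \emph{Hypercyclic and cyclic vectors}, J. Funct. Anal. \textbf{128} (1995), 374--383.

\bibitem{BGM}
C. Badea, S. Grivaux and V. M\"uller, \emph{Epsilon-hypercyclic operators}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 1597--1606.

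\bibitem{Bayart1}
F. Bayart, \emph{Epsilon-hypercyclic operators on a Hilbert space}, Proc. Amer. Math. Soc. \textbf{138} (2010), 4037--4043.

\bibitem{Bayart2}
F. Bayart, \emph{$\eps$-hypercyclic operators that are not $\delta$-hypercyclic for $\delta<\eps$}, arXiv:2303.16677.

\bibitem{BM}
F. Bayart and \'E. Matheron, \emph{Hypercyclic operators failing the Hypercyclicity Criterion on classical Banach spaces}, J. Funct. Anal. \textbf{250} (2007), 426--441.

\bibitem{BMbook}
F. Bayart and \'E. Matheron, \emph{Dynamics of Linear Operators}, Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.

\bibitem{BBF}
T. Berm\'udez, A. Bonilla and N. S. Feldman, \emph{On convex-cyclic operators}, arXiv:1410.4664.

\bibitem{DLR}
M. De la Rosa, \emph{Notes about weakly hypercyclic operators}, J. Operator Theory \textbf{65} (2011), 187--195.

\bibitem{DR}
M. De la Rosa and C. Read, \emph{A hypercyclic operator whose direct sum $T\oplus T$ is not hypercyclic}, J. Operator Theory \textbf{61} (2009), 369--380.

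\bibitem{FPPR}
V. V. F\'avaro, D. Pellegrino, J. V. A. Pinto and G. Ribeiro, \emph{The endpoint problem for $\eps$-hypercyclicity}, arXiv:2509.09406.

\bibitem{Feldman}
N. S. Feldman, \emph{$n$-weakly hypercyclic and $n$-weakly supercyclic operators}, J. Funct. Anal. \textbf{263} (2012), 2255--2299.

\bibitem{LM}
F. Le\'on-Saavedra and V. M\"uller, \emph{Rotations of hypercyclic and supercyclic operators}, Integral Equations Operator Theory \textbf{50} (2004), 385--391.

\bibitem{Tapia}
S. Tapia-Garc\'ia, \emph{An epsilon-hypercyclicity criterion and its application on classical Banach spaces}, arXiv:2103.08075.

\end{thebibliography}

\end{document}
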